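\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Xc}{\mathring{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Asc}{\operatorname{Asc}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\Inv}{\operatorname{Inv}}
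\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ty}[1]{\mathrm{#1}}
\newcommand{\suchthat}{\;|\;}
\renewcommand{\emptyset}{\varnothing}

\title{Optimal Recognition of Schubert Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fomin and Zelevinsky asked how many generalized Pl\"ucker coordinates are needed to describe a Schubert cell in $G/B$, and how many must be tested for vanishing to find the cell containing an unknown point. We answer both questions exactly in every Lie type. Each cell has a shortest description in which the number of equations equals the codimension, and we read the number of inequalities from the descent set. The recognition problem is equivalent to a covering problem in the Coxeter complex, which we solve. Its answer is the number of positive roots in types $\ty A$, $\ty B$, $\ty C$ and $\ty G$, and is strictly larger in the other types. In type $\ty E_8$, every cell can be described by at most $121$ conditions, while recognition requires $342$ tests.
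\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a simply connected complex semisimple group $G$ of rank $r$, a Borel subgroup $B$, and a maximal torus $T\subseteq B$. Write $W$ for the Weyl group and $N$ for the number of positive roots. The flag variety $G/B$ is partitioned into \emph{Schubert cells}
\[
\Xc^w\coloneqq BwB/B\quad(w\in W),
\qquad\text{of codimension}\qquad N-\ell(w).
\]
A \emph{Pl\"ucker weight of level $i$} is an element $\gamma$ of the orbit $W\omega_i$ of the $i$th fundamental weight. It determines a \emph{generalized Pl\"ucker coordinate} $p_\gamma$, whose vanishing at a point of $G/B$ is well defined. For $G=\mathrm{SL}_n$ these are the usual flag minors.

The vanishing patterns of the $p_\gamma$ were studied by Gelfand and Serganova~\cite{GS87}, and the pattern of a point determines its Schubert cell. Motivated by total positivity criteria, which vary from cell to cell~\cite{FZ99}, Fomin and Zelevinsky~\cite{FZ00} asked how much of the pattern is needed. They considered three problems.
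\begin{enumerate}[label=(\Roman*),itemsep=1ex]
\item\label{P1} \emph{Description} \cite[Problem 1.1]{FZ00}. Define a given cell, as a subset of $G/B$, by as few conditions of the form $p_\gamma=0$ or $p_\gamma\neq0$ as possible.
\item\label{P2} \emph{Recognition} \cite[Problem 1.2]{FZ00}. Find the cell containing an unknown point $x$ by asking as few questions ``is $p_\gamma(x)=0$?'' as possible.
\item\label{P3} \emph{Recognition without feedback} \cite[\S6]{FZ00}. Do the same when all questions must be chosen in advance.
\end{enumerate}
In types $\ty A$, $\ty B$, $\ty C$ and $\ty G$ they describe each cell by $N-\ell(w)$ equations and at most $r$ inequalities~\cite[Theorem 4.8]{FZ00}, and their recognition algorithm examines the same coordinates. These bounds depend on an \emph{economical} ordering of the fundamental weights, which exists in no other type~\cite[Corollary 4.7]{FZ00}. They treat type $\ty D$ separately. In types $\ty E$ and $\ty F$ their general description~\cite[Proposition 4.1]{FZ00} applies, but it can use far more equations than the codimension. For~\ref{P3} they show that all but a negligible proportion of the coordinates are needed.

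We find the exact optimum in all three problems, for every $G$. Let $\Asc(w)$ be the set of nodes $i$ of the Dynkin diagram with $\ell(ws_i)>\ell(w)$, and let $\des(w)=r-|\Asc(w)|$ be the number of descents. Let $\kappa(w)$ count the connected components of the subdiagram on $\Asc(w)$ that have type $\ty D_m$ ($m\ge4$), $\ty E_6$, $\ty E_7$, $\ty E_8$ or $\ty F_4$. When $G$ is simple, $\kappa(w)$ is $0$ or $1$.

\begin{maintheorem}[Section~\ref{sec:descriptions}]\label{main:describe}
The least number of conditions $p_\gamma=0$ and $p_\gamma\ne0$ that define $\Xc^w$ is
\[
N-\ell(w)+\des(w)+\kappa(w).
\]
This number is attained by a description with exactly $N-\ell(w)$ equations.
\end{maintheorem}

Thus every Schubert cell, in every type, is a set-theoretic complete intersection in the sense of~\cite{FZ00}. This part of the statement has a type-independent proof; see Corollary~\ref{cor:ci}.

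For the recognition problem we need the numbers $q(W)$ and $\delta(W)=q(W)-N$ in the following table. For reducible $W$, both are summed over the irreducible factors.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
 &\ty A_r&\ty B_r,\ty C_r&\ty D_r\ (r\ge4)&\ty E_6&\ty E_7&\ty E_8&\ty F_4&\ty G_2\\\hline
q(W)&\binom{r+1}{2}&r^2&r^2-3&48&103&342&32&6\\
\delta(W)&0&0&r-3&12&40&222&8&0
\end{array}
\end{equation}

\begin{maintheorem}[Section~\ref{sec:feedback}]\label{main:recognize}
The Schubert cell of an unknown point of $G/B$ can be found with at most $q(W)$ questions, and every deterministic strategy needs at least $q(W)$ questions in the worst case.
\end{maintheorem}

The upper bound comes from the algorithm of~\cite[\S5]{FZ00}, run with a suitable ordering of the fundamental weights. The new assertion is that no strategy does better. For simple $G$, Theorem~\ref{main:describe} describes every cell by at most $N+1$ conditions. Recognition is therefore strictly harder than description in type $\ty D_r$ for $r\ge5$ and in types $\ty E$ and $\ty F$, while the two worst cases agree in all remaining types.

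The two problems are linked by the next result, which gives the exact cost in equations of omitting inequalities. Here $W_J$ is the standard parabolic subgroup for a set of nodes $J$.

\begin{maintheorem}[Theorem~\ref{thm:tradeoff}]\label{main:tradeoff}
In any description of $\Xc^w$ the inequalities are $p_{w\omega_i}\neq0$ for $i\notin J$, where $J$ is a subset of $\Asc(w)$. Every such $J$ occurs, and for a given $J$ the least possible number of equations is
\[
N-\ell(w)+\delta(W_J).
\]
\end{maintheorem}

For example, defining the point $\Xc^{\id}$ in type $\ty E_8$ by equations alone takes $342$ of them, but $120$ suffice once one inequality is allowed. Problem~\ref{P3} has a much simpler answer.

\begin{maintheorem}[Section~\ref{sec:nofeedback}]\label{main:static}
The vanishing pattern of a set of Pl\"ucker coordinates determines the Schubert cell of every point if and only if the set contains every $p_\gamma$ with $\gamma\notin\{\omega_1,\dots,\omega_r\}$.
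\end{maintheorem}

We leave two variants of Problem~\ref{P2} open.

\begin{question}
How many questions are needed in a partial flag variety, where only some levels of Pl\"ucker coordinates are available? Is it still optimal to work through the levels one at a time?
\end{question}

\begin{question}
What is the least worst-case expected number of questions for a randomized strategy that never errs?
\end{question}

\subsection{Type $\ty A$}

For $G=\mathrm{SL}_n$, a shortest description of the cell of a permutation $w$ has $\binom n2-\ell(w)+\des(w)$ conditions. The description in~\cite[Theorem 4.8]{FZ00} has an inequality for each position of $w$ with a smaller entry somewhere to its right, so Theorem~\ref{main:describe} improves on it in this type as well. For $w=23\cdots n1$ the number of inequalities drops from $n-1$ to $1$. Theorem~\ref{main:recognize} shows that the bound of $\binom n2$ questions in~\cite{FZ00} is optimal, and Theorem~\ref{main:static} shows that exactly $2^n-n-1$ questions are needed without feedback.

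\subsection{Extreme rays and almost covers}

To construct short descriptions we translate $\Xc^w$ by $w^{-1}$, which turns it into a coordinate subspace of the big cell around the identity. We then cut out this subspace with an argument of Bergeron, Gagnon, Spink and Tewari~\cite[\S9.1]{BGST26}: a root coordinate on an extreme ray of the cone of roots present is detected by a single extremal Pl\"ucker function. They work with a regular dominant weight, for which such a function is a product of several $p_\gamma$. We need the version for fundamental weights, and prove it in Lemma~\ref{lem:extreme}.

Our lower bounds come from counting the facets needed to cover all vertices of the $W$-permutahedron but one. The analogous problem for arbitrary hyperplanes was solved by Alon--F\"uredi~\cite{AF93} for the cube and by Heged\"us--K\'arolyi~\cite{HK24} for the type $\ty A$ permutahedron. Those proofs use the polynomial method, whereas ours count chambers in the Coxeter complex.

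\subsection{Paper structure}

Sections~\ref{sec:comb} and~\ref{sec:geom} collect what we need about Coxeter complexes and Pl\"ucker coordinates. In Section~\ref{sec:translated} we construct descriptions of Schubert cells, and in Section~\ref{sec:isolation} we solve the covering problem. Section~\ref{sec:descriptions} combines the two to prove Theorems~\ref{main:describe} and~\ref{main:tradeoff}, and Section~\ref{sec:recognition} proves Theorems~\ref{main:recognize} and~\ref{main:static}. Appendix~\ref{app:D} works through type $\ty D_4$.

\section{Combinatorial preliminaries}\label{sec:comb}

We refer to~\cite{Bou02,Hum90} for root systems, and we number Dynkin diagrams as in~\cite{Bou02}. Let $\Phi\supseteq\Phi^+$ be the roots and positive roots, $\alpha_1,\dots,\alpha_r$ the simple roots, and $(\cdot,\cdot)$ a $W$-invariant inner product. For $\beta\in\Phi$ write $s_\beta$ for its reflection and $\beta^\vee=2\beta/(\beta,\beta)$. For $J\subseteq[r]=\{1,\dots,r\}$, let $\Phi_J$ be the root system of $W_J$ and put $N_J=|\Phi_J\cap\Phi^+|$. We abbreviate $[r]\setminus\{i\}$ to $\wh i$. The set
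\[
\Inv(w)\coloneqq\{\beta\in\Phi^+\suchthat w\beta\notin\Phi^+\}
\]
has $\ell(w)$ elements, and it is disjoint from $\Phi_J$ when $J\subseteq\Asc(w)$.

\subsection{The Coxeter complex}

We regard Pl\"ucker weights as the \emph{vertices} of the Coxeter complex, whose \emph{chambers} are the sets
\[
C_w\coloneqq\{w\omega_1,\dots,w\omega_r\}\qquad\text{for }w\in W.
\]
Two distinct vertices are \emph{adjacent} if some chamber contains both. For $J\subseteq[r]$ set
\[
\cV_J\coloneqq\bigsqcup_{j\in J}W_J\omega_j.
\]
Since $W_J\omega_j$ is identified with $W_J/W_{J\setminus\{j\}}$, this is the vertex set of the Coxeter complex of $W_J$. The orbit $W_J\omega_j$ depends only on the connected component of $J$ containing $j$.

\begin{fact}\label{fact:complex}
Let $J\subseteq[r]$ and $w\in W$.
\begin{enumerate}[label=(\arabic*)]
\item\label{c1} The chambers containing $\{w\omega_i\suchthat i\notin J\}$ are the $C_{wu}$ with $u\in W_J$. A vertex of level $j\in J$ lies in none of these chambers or in exactly a fraction $1/|W_J\omega_j|$ of them.
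\item\label{c2} We have $W_J\omega_j=W\omega_j\cap(\omega_j+\ZZ\Phi_J)$ for all $j$. Consequently $\cV_J\cap\cV_{J'}=\cV_{J\cap J'}$.
\item\label{c3} The set of vertices adjacent to $\omega_i$ is $\cV_{\wh i}$. Vertices $\gamma,\gamma'$ of levels $i\ne j$ are adjacent if and only if $(\gamma,\gamma')=(\omega_i,\omega_j)$.
\end{enumerate}
\end{fact}
\begin{proof}
Part~\ref{c1} holds because $W_J$ is the common stabilizer of the $\omega_i$ with $i\notin J$. For~\ref{c2}, an element of the right side has a $W_J$-conjugate $\gamma$ with $(\gamma,\alpha_k)\ge0$ for all $k\in J$. As $\omega_j-\gamma$ is a nonnegative combination of the $\alpha_k$ with $k\in J$, we also have $(\gamma,\alpha_i)\ge0$ for $i\notin J$. So $\gamma$ is dominant and equals $\omega_j$. The other inclusion is clear. Part~\ref{c3} follows from~\ref{c1} and~\ref{c2} with $J=\wh i$, after moving $\gamma$ to $\omega_i$.
\end{proof}

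\subsection{Isolating sets}

\begin{defn}
A set of vertices $\cF$ is \emph{isolating} if $C_{\id}$ is the one and only chamber disjoint from $\cF$. The \emph{isolation number} $q(W)$ is the least size of an isolating set.
\end{defn}

From now on this is the meaning of $q(W)$, and $\delta(W)=q(W)-N$. We prove in Theorem~\ref{thm:isolation} that these numbers agree with~\eqref{eq:table}.

The definition depends only on the Coxeter system. In particular, a set $\cF\subseteq\cV_J$ is isolating for $W_J$ when $\{u\in W_J\suchthat C_u\cap\cF=\emptyset\}=\{\id\}$. If $\cF$ is isolating for $W$, then $\cF\cap\cV_J$ is isolating for $W_J$. If $W=W_J\times W_{J'}$, then $\cF$ is isolating exactly when $\cF\cap\cV_J$ and $\cF\cap\cV_{J'}$ both are. Hence $q$ and $\delta$ are additive over irreducible factors.

For $\beta\in\Phi^+$, a \emph{$\beta$-vertex} is an element of $C_{s_\beta}\setminus C_{\id}$, that is, a vertex
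\begin{equation}\label{eq:betavertex}
s_\beta\omega_i=\omega_i-(\omega_i,\beta^\vee)\beta\qquad\text{with }(\omega_i,\beta^\vee)>0.
\end{equation}
The following is immediate from~\eqref{eq:betavertex} and the definitions. Its first sentence is~\cite[Proposition 4.2]{FZ00}.

\begin{fact}\label{fact:beta}
A vertex is a $\beta$-vertex for at most one $\beta\in\Phi^+$. If $\beta\notin\Phi_J$, then no $\beta$-vertex lies in $\cV_J$. An isolating set contains a $\beta$-vertex for every $\beta\in\Phi^+$.
\end{fact}

\section{Geometric preliminaries}\label{sec:geom}

Background on algebraic groups can be found in~\cite{Spr98}. For each root $\alpha$ choose a root vector $E_\alpha$ and put $e_\alpha(t)=\exp(tE_\alpha)$. For $w\in W$ choose a representative $\dot w\in G$.

\subsection{Pl\"ucker coordinates}

Let $v_i$ be a highest weight vector in the fundamental representation of highest weight $\omega_i$. For $\gamma\in W\omega_i$ the $\gamma$-weight space is a line, and $p_\gamma(g)$ is the component of $gv_i$ in this line. Whether it vanishes depends only on $x=gB$, so we may define the \emph{support}
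\[
\Supp(x)\coloneqq\{\gamma\suchthat p_\gamma(x)\neq0\}.
\]
The \emph{height} of a weight $\gamma$ is $(\gamma,\omega_1+\dots+\omega_r)$. Positive roots have positive height.

\begin{fact}\label{fact:support}
Let $w\in W$ and $\beta\in\Phi^+$.
\begin{enumerate}[label=(\arabic*)]
\item\label{s1} We have $\Supp(\dot wx)=w\Supp(x)$ for all $x$, and $\Supp(wB)=C_w$.
\item\label{s2} If $x\in\Xc^w$, then $w\omega_i\in\Supp(x)$, and all other elements of level $i$ in $\Supp(x)$ have strictly greater height.
\item\label{s3} We have $\Supp(e_{-\beta}(1)B)=C_{\id}\cup C_{s_\beta}$.
\end{enumerate}
\end{fact}
\begin{proof}
Part~\ref{s1} holds because $\dot w$ permutes the weight spaces. For $b\in B$, the vector $b\dot wv_i$ is a nonzero multiple of $\dot wv_i$ plus terms of greater height, which gives~\ref{s2}. By the representation theory of $\mathfrak{sl}_2$, the weights occurring in $e_{-\beta}(1)v_i$ are exactly the $\omega_i-m\beta$ with $0\le m\le(\omega_i,\beta^\vee)$. Only the first and last have the same length as $\omega_i$, which gives~\ref{s3}.
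\end{proof}

\subsection{Charts}

Suppose $R\subseteq\Phi^+$ is closed, meaning that it contains every root that is a sum of two of its elements. For any fixed order on $R$, the map
\begin{equation}\label{eq:coords}
(t_\beta)_{\beta\in R}\longmapsto\prod_{\beta\in R}e_{-\beta}(t_\beta)
\end{equation}
is a bijection from $\CC^R$ onto a subgroup $U_R^-$ that does not depend on the order, and $U_R^-\to G/B$ is injective. The sets $\Inv(w)$ and $\Phi^+\setminus\Phi_J$ are closed. Translating the usual parametrization of a Schubert cell gives
\begin{equation}\label{eq:translate}
\dot w^{-1}\Xc^w=U^-_{\Inv(w)}B/B.
\end{equation}
Let $L_J\supseteq T$ be the Levi subgroup with root system $\Phi_J$, so that $L_JB/B=\bigsqcup_{u\in W_J}\Xc^u$.

\begin{fact}\label{fact:chart}
For $J\subseteq[r]$ and $R=\Phi^+\setminus\Phi_J$ we have
\[
\{x\in G/B\suchthat p_{\omega_i}(x)\neq0\text{ for all }i\notin J\}=U_R^-L_JB/B.
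\]
\end{fact}
\begin{proof}
Let $B^-$ be the opposite Borel subgroup. A point $x\in B^-uB/B$ has $p_{\omega_i}(x)\ne0$ exactly when $u\omega_i=\omega_i$. So the left side is the union of the $B^-uB/B$ for $u\in W_J$. This equals the right side by the Bruhat decomposition of $L_J$.
\end{proof}

\section{Equations for translated Schubert cells}\label{sec:translated}

\begin{defn}
A \emph{description} of $\Xc^w$ is a pair $(\cE,\cI)$ of sets of Pl\"ucker weights such that
\[
\Xc^w=\{x\in G/B\suchthat p_\gamma(x)=0\text{ for }\gamma\in\cE\text{ and }p_\gamma(x)\ne0\text{ for }\gamma\in\cI\}.
\]
\end{defn}

All of our upper bounds for Problem~\ref{P1} come from the following construction.

\begin{prop}\label{prop:construct}
Let $w\in W$ and $J\subseteq\Asc(w)$, and let $\cF_J\subseteq\cV_J$ be isolating for $W_J$. Let $\cF'$ consist of one $\beta$-vertex, chosen arbitrarily, for each $\beta\in\Phi^+\setminus(\Phi_J\cup\Inv(w))$. Then
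\[
\cE=w(\cF_J\cup\cF'),\qquad \cI=\{w\omega_i\suchthat i\notin J\}
\]
is a description of $\Xc^w$.
\end{prop}

Taking $J=\emptyset$ gives the following.

\begin{cor}\label{cor:ci}
Every Schubert cell $\Xc^w$ has a description with $N-\ell(w)$ equations and $r$ inequalities.
\end{cor}

\begin{eg}
Let $G=\mathrm{SL}_n$ and index Pl\"ucker coordinates by subsets of $[n]$. For $w=23\cdots n1$ and $J=[n-2]$, the set $\cF'$ is empty. The sets $\{1,\dots,i-1\}\cup\{j\}$ with $i<j\le n-1$ form an isolating set for $W_J$. The cell is therefore defined by
\[
p_{\{2,\dots,n\}}\ne0\qquad\text{and}\qquad p_{\{2,\dots,i\}\cup\{j+1\}}=0\quad\text{for }1\le i<j\le n-1.
\]
For $n=3$ these conditions are $p_{23}\neq0$ and $p_3=0$, as in~\cite[\S2]{FZ00}.
\end{eg}

We prove Proposition~\ref{prop:construct} after the next lemma, which is the argument of~\cite[\S9.1]{BGST26} applied to fundamental weights.

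\begin{lem}\label{lem:extreme}
Let $R\subseteq\Phi^+$ be closed and contain $\Inv(w)$. Choose a $\beta$-vertex $\gamma_\beta$ for each $\beta\in R\setminus\Inv(w)$. Then an element $g\in U_R^-$ lies in $U^-_{\Inv(w)}$ if and only if $p_{\gamma_\beta}(g)=0$ for all these $\beta$.
\end{lem}
\begin{proof}
Write $g$ as in~\eqref{eq:coords} and let $S=\{\alpha\in R\suchthat t_\alpha\ne0\}$, so that $g\in U^-_{\Inv(w)}$ exactly when $S\subseteq\Inv(w)$. Suppose $\gamma_\beta=\omega_i-m\beta$, where $m=(\omega_i,\beta^\vee)>0$. Expanding the exponentials, the component of $gv_i$ of weight $\gamma_\beta$ is
\begin{equation}\label{eq:expand}
\sum_{(a_\alpha)}\Big(\prod_{\alpha\in S}\frac{t_\alpha^{a_\alpha}}{a_\alpha!}E_{-\alpha}^{a_\alpha}\Big)v_i,
\end{equation}
where the sum is over all $(a_\alpha)\in\ZZ_{\ge0}^S$ with $\sum a_\alpha\alpha=m\beta$.

Any root in the nonnegative span of $\Inv(w)$ is positive and is sent by $w$ to a negative root, so it belongs to $\Inv(w)$. If $S\subseteq\Inv(w)$, the sum~\eqref{eq:expand} is therefore empty for each $\beta\in R\setminus\Inv(w)$.

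Now suppose $S\not\subseteq\Inv(w)$. The cone spanned by $S$ is pointed, so it is spanned by the elements of $S$ on its extreme rays. By the previous paragraph, one of these elements $\beta$ lies outside $\Inv(w)$. No other positive root is proportional to $\beta$, so for this $\beta$ the sum~\eqref{eq:expand} has the single term $t_\beta^mE_{-\beta}^mv_i/m!$. This term is nonzero because $m=(\omega_i,\beta^\vee)$. Hence $p_{\gamma_\beta}(g)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construct}]
Put $R=\Phi^+\setminus\Phi_J$, which contains $\Inv(w)$, and translate by $\dot w^{-1}$. By Fact~\ref{fact:support}\ref{s1}, equation~\eqref{eq:translate} and Fact~\ref{fact:chart}, we must show that the coordinates indexed by $\cF_J\cup\cF'$ cut out $U^-_{\Inv(w)}B/B$ inside $U_R^-L_JB/B$.

Let $x=ghB$ with $g\in U_R^-$ and $h\in L_J$, and let $j\in J$. All weights of $hv_j$ lie in $\omega_j+\ZZ\Phi_J$. No weight of $ghv_j-hv_j$ does, because a nonempty sum of roots in $R$ is never in $\ZZ\Phi_J$. Therefore
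\[
p_\gamma(gh)=p_\gamma(h)\qquad\text{for all }\gamma\in\cV_J.
\]
Say $hB\in\Xc^u$ with $u\in W_J$. If $u\neq\id$, then $C_u$ meets $\cF_J$, and $C_u\subseteq\Supp(hB)$ by Fact~\ref{fact:support}\ref{s2}. If $u=\id$, then $hB=B$, and its support $C_{\id}$ misses $\cF_J$. So the coordinates indexed by $\cF_J$ cut out $U_R^-B/B$. By Lemma~\ref{lem:extreme}, those indexed by $\cF'$ cut out $U^-_{\Inv(w)}B/B$ inside it.
\end{proof}

\section{The isolation number}\label{sec:isolation}

\begin{thm}\label{thm:isolation}
The isolation number $q(W)$ is given by~\eqref{eq:table}.
\end{thm}

By additivity we may assume in this section that $W$ is irreducible. Define its \emph{distinguished node} to be $k=r$ in types $\ty E_7$ and $\ty E_8$, and $k=1$ in all other types. Put $K=\wh k$. The relevant data are as follows, with $\ty D_3=\ty A_3$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
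W&\ty A_r&\ty B_r,\ty C_r&\ty D_r&\ty E_6&\ty E_7&\ty E_8&\ty F_4&\ty G_2\\\hline
W_K&\ty A_{r-1}&\ty B_{r-1},\ty C_{r-1}&\ty D_{r-1}&\ty D_5&\ty E_6&\ty E_7&\ty C_3&\ty A_1\\
|W\omega_k|&r+1&2r&2r&27&56&240&24&6
\end{array}
\]
The theorem reduces to the following estimate.

\begin{prop}\label{prop:outer}
Every isolating set $\cF$ satisfies $|\cF\setminus\cV_K|\ge|W\omega_k|-1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:isolation}]
Adding $W\omega_k\setminus\{\omega_k\}$ to an isolating set for $W_K$ gives an isolating set for $W$. Conversely, if $\cF$ is isolating for $W$, then $|\cF\cap\cV_K|\ge q(W_K)$. Proposition~\ref{prop:outer} thus gives
\begin{equation}\label{eq:recursion}
q(W)=|W\omega_k|-1+q(W_K),
\end{equation}
and~\eqref{eq:table} follows by induction on the rank.
\end{proof}

In types $\ty A$, $\ty B$, $\ty C$ and $\ty G$ we have $N-N_K=|W\omega_k|-1$, so Proposition~\ref{prop:outer} follows from Fact~\ref{fact:beta}. The other types take up the next three subsections. Throughout, $\cF$ is a fixed isolating set.

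\subsection{Type $\ty D$}

Let $r\ge4$. In the standard coordinates,
\[
\omega_i=\epsilon_1+\dots+\epsilon_i\quad(i\le r-2),\qquad
\omega_{r-1},\,\omega_r=\tfrac12(\epsilon_1+\dots+\epsilon_{r-1}\mp\epsilon_r).
\]
The positive roots outside $\Phi_K$ are the $2r-2$ roots $\epsilon_1\pm\epsilon_j$ with $j\ge2$. So Fact~\ref{fact:beta} falls short of the required bound by one.

\begin{proof}[Proof of Proposition~\ref{prop:outer} in type $\ty D$]
Suppose the bound fails. Then $\cF\setminus\cV_K$ consists of exactly one $\beta$-vertex $\gamma_\beta$ for each $\beta=\epsilon_1\pm\epsilon_j$. For these roots $s_\beta\epsilon_1=\mp\epsilon_j$, so $-\epsilon_1\notin\cF$. Every chamber containing $-\epsilon_1$ must then meet the set $\cF^-$ of elements of $\cF$ adjacent to $-\epsilon_1$.

By Fact~\ref{fact:complex}\ref{c3}, the first coordinate is negative on $\cF^-$ and positive on $\cV_K$. So $\cF^-$ consists of vertices $\gamma_\beta$. If $\beta=\epsilon_1\pm\epsilon_j$ and $\gamma_\beta$ has level $i$, its first coordinate is $\mp(\omega_i,\epsilon_j)$. This can be negative only for
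\[
\beta\in\{\epsilon_1+\epsilon_2,\ \dots,\ \epsilon_1+\epsilon_r,\ \epsilon_1-\epsilon_r\},
\]
and for fixed $i$ it cannot be negative for both of the last two roots. Thus $|\cF^-|\le r$, and $\cF^-$ has at most $r-1$ elements of any one level.

An element of $\cF^-$ of level $i$ lies in a fraction $1/|W_K\omega_i|$ of the chambers containing $-\epsilon_1$. The orbit sizes $|W_K\omega_i|$ are $2^{i-1}\binom{r-1}{i-1}$ for $2\le i\le r-2$, and $2^{r-2}$ for $i\ge r-1$. If $r\ge5$ they all exceed $r$, so $\cF^-$ cannot meet every such chamber.

If $r=4$, the orbit sizes for $i=2,3,4$ are $6,4,4$. So $\cF^-$ must consist of four vertices of levels $3$ and $4$, no two of which lie in a common chamber with $-\epsilon_1$. Both levels occur, since each occurs at most three times. These vertices have the form $\frac12(-1,\pm1,\pm1,\pm1)$, and two of different levels differ in one sign or in three. Two that differ in one sign lie in a common chamber with $-\epsilon_1$. Hence any two of different levels differ in all three signs, which forces $|\cF^-|=2$. This is a contradiction.
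\end{proof}

\subsection{Types $\ty E_7$ and $\ty E_8$}

Here $k=r$, and the diagram is the path $1,3,4,\dots,r$ with node $2$ attached to node $4$. Call a chamber \emph{remote} if it is disjoint from $\cV_K$.

\begin{lem}\label{lem:remote}
For each $\gamma\in W\omega_r\setminus\{\omega_r\}$, at least half of the chambers containing $\gamma$ are remote.
\end{lem}
\begin{proof}
Let $\cS=\bigcup_{i\ne r}W_{\wh i}\,\omega_r$. The chamber $C_w$ fails to be remote exactly when some $w\omega_i$ is adjacent to $\omega_r$, that is, when $w^{-1}\omega_r\in\cS$. As $w$ ranges over the coset $\{w\suchthat w\omega_r=\gamma\}$, the vertex $w^{-1}\omega_r$ is uniformly distributed over a $W_K$-orbit in $W\omega_r\setminus\{\omega_r\}$. So it suffices to show that $\cS$ contains at most half of each such orbit.

For $3\le i<r$, the component of $\wh i$ containing $r$ omits node $1$, so $W_{\wh i}\,\omega_r\subseteq W_{\wh1}\,\omega_r$. The group $W_{\wh1}$ has type $\ty D_{r-1}$, and $|W_{\wh1}\,\omega_r|=2r-2$. The group $W_{\wh2}$ has type $\ty A_{r-1}$, and all but one of the $r$ elements of $W_{\wh2}\,\omega_r$ lie in $W_{\{3,\dots,r\}}\omega_r\subseteq W_{\wh1}\,\omega_r$. Therefore $|\cS\setminus\{\omega_r\}|\le2r-2$, which is $12$ in type $\ty E_7$ and $14$ in type $\ty E_8$.

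The orbit $\{-\omega_r\}$ misses $\cS$ by Fact~\ref{fact:complex}\ref{c3}, since $(\omega_i,\omega_r)>0$ for all $i$. The remaining orbits have sizes $27,27$ in type $\ty E_7$ and $56,126,56$ in type $\ty E_8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer} in types $\ty E_7$ and $\ty E_8$]
Let $n=|W\omega_r|$, and suppose that exactly $m$ vertices of $W\omega_r\setminus\{\omega_r\}$ are missing from $\cF$. By Lemma~\ref{lem:remote}, at least $m|W|/(2n)$ remote chambers contain one of these vertices. Each such chamber contains an element of $\cF\setminus\cV_K$ of level other than $r$.

For $i\neq r$ we have $|W\omega_i|\ge126$ in type $\ty E_7$ and $|W\omega_i|\ge2160$ in type $\ty E_8$. In both cases $|W\omega_i|\ge2n$, so a vertex of level $i$ lies in at most $|W|/(2n)$ chambers. Thus $\cF\setminus\cV_K$ has at least $m$ elements of levels other than $r$, in addition to its $n-1-m$ elements of level $r$.
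\end{proof}

\subsection{Types $\ty E_6$ and $\ty F_4$}

Here $k=1$. The previous argument fails because the orbit $W\omega_r$ is as small as $W\omega_1$, so we treat the two together. Put $K'=\wh r$ and
\[
n=|W\omega_1|,\qquad d=|W_{K'}\omega_1|,\qquad \cV^*=\cV_K\cup\cV_{K'}.
\]
Then $(n,d)=(27,10)$ in type $\ty E_6$ and $(n,d)=(24,6)$ in type $\ty F_4$. An \emph{outer edge} is a pair of adjacent vertices of levels $1$ and $r$, neither of which lies in $\cV^*$.

\begin{lem}\label{lem:matching}
There are $n-d$ pairwise disjoint outer edges.
\end{lem}
\begin{proof}
In this proof we identify each vertex with the ray it spans. The angle $\varphi$ between $\omega_1$ and $\omega_r$ is $\pi/3$ in type $\ty E_6$ and $\pi/4$ in type $\ty F_4$. By Fact~\ref{fact:complex}\ref{c3}, vertices of levels $1$ and $r$ are adjacent exactly when they form the angle $\varphi$. We first find an orthogonal map $\theta$ that interchanges $W\omega_1$ with $W\omega_r$ and moves every nonzero vector through the angle $\varphi$.

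In type $\ty E_6$, a Coxeter element $c$ has order $12$ and exponents $1,4,5,7,8,11$. None is divisible by $3$, so $\zeta=c^4$ satisfies $\zeta+\zeta^{-1}=-1$. Since $W\omega_6=-W\omega_1$, we may take $\theta=-\zeta$. In type $\ty F_4$, the orbit $W\omega_1$ consists of the long roots $\pm\epsilon_i\pm\epsilon_j$, and $W\omega_4$ consists of the short roots $\pm\epsilon_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Here we may take
\[
\theta(x_1,x_2,x_3,x_4)=\tfrac1{\sqrt2}(x_1-x_2,\ x_1+x_2,\ x_3-x_4,\ x_3+x_4).
\]

The vertex $\theta\omega_r$ is adjacent to $\omega_r$, so it equals $u\omega_1$ for some $u\in W_{K'}$. Replacing $\theta$ by $u^{-1}\theta u$, we may assume $\theta\omega_r=\omega_1$. Then $\gamma\in W\omega_1$ is adjacent to $\omega_r$ if and only if $\theta\gamma$ is adjacent to $\omega_1$. The pairs $\{\gamma,\theta\gamma\}$ with $\gamma\in W\omega_1\setminus W_{K'}\omega_1$ are the required edges.
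\end{proof}

\begin{lem}\label{lem:threequarters}
At least three quarters of the chambers containing a given outer edge are disjoint from $\cV^*$.
\end{lem}
\begin{proof}
Let $C_w$ contain the outer edge $\{\gamma,\gamma'\}$, with $\gamma=w\omega_1$ and $\gamma'=w\omega_r$. Suppose that node $i$ separates $1$ from $r$ in the diagram. Then $W_{\wh i}\,\omega_1\subseteq W_{K'}\omega_1$, so every vertex of level $1$ adjacent to $w\omega_i$ is also adjacent to $\gamma'$. Hence $\omega_1$ is not adjacent to $w\omega_i$. In the same way $\omega_r$ is not adjacent to $w\omega_i$, and so $w\omega_i\notin\cV^*$. This settles type $\ty F_4$, and leaves only $i=2$ in type $\ty E_6$.

In that case the only one of the six elements of $W_{\wh2}\,\omega_1$ outside $W_{K'}\omega_1$ is
\[
\omega_1-(\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6)=\omega_2-\omega_6.
\]
So if $w\omega_2$ is adjacent to $\omega_1$, then $\omega_1=w(\omega_2-\omega_6)$, that is, $w\omega_2=\omega_1+\gamma'$. By the diagram symmetry, if $w\omega_2$ is adjacent to $\omega_6$, then $w\omega_2=\omega_6+\gamma$. Since $W_{K\cap K'}$ has type $\ty D_4$, the vertex $w\omega_2$ takes eight values equally often on the chambers containing the edge. At most two of these values lie in $\cV^*$.
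\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer} in types $\ty E_6$ and $\ty F_4$]
The group $W_{K'}$ has type $\ty D_5$ or $\ty B_3$, and node $1$ is its distinguished node. We have already proved the proposition in these types. Applying it to $\cF\cap\cV_{K'}$, and using $\cV_{K\cap K'}=\cV_K\cap\cV_{K'}$, gives
\[
|(\cF\cap\cV_{K'})\setminus\cV_K|\ge d-1.
\]
It remains to show that $|\cF\setminus\cV^*|\ge n-d$.

Take the edges of Lemma~\ref{lem:matching}, and suppose that exactly $m$ of them are disjoint from $\cF$. The others supply $n-d-m$ distinct elements of $\cF\setminus\cV^*$ of levels $1$ and $r$. Give weight $1/|W_{K\cap K'}|$ to each chamber containing one of the $m$ edges, and weight $0$ to all other chambers. By Lemma~\ref{lem:threequarters}, the chambers disjoint from $\cV^*$ have total weight at least $3m/4$. Each of them with positive weight contains an element of $\cF\setminus\cV^*$ whose level is neither $1$ nor $r$.

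A vertex of level $i\notin\{1,r\}$ is adjacent to $|W_{\wh i}\,\omega_1|$ vertices of level $1$, so it shares a chamber with at most that many of the $m$ edges. By Fact~\ref{fact:complex}\ref{c1}, the chambers containing it have total weight at most $|W_{\wh i}\,\omega_1|/|W_{K\cap K'}\omega_i|$. These ratios are
\[
\tfrac68,\ \tfrac28,\ \tfrac3{24},\ \tfrac58\quad\text{for $i=2,3,4,5$ in type $\ty E_6$},
\qquad
\tfrac24,\ \tfrac34\quad\text{for $i=2,3$ in type $\ty F_4$}.
\]
None exceeds $3/4$. So $\cF\setminus\cV^*$ has at least $m$ further elements, as required.
\end{proof}

\section{Shortest descriptions}\label{sec:descriptions}

We now show that the descriptions of Proposition~\ref{prop:construct} cannot be improved.

\begin{thm}[Theorem~\ref{main:tradeoff}]\label{thm:tradeoff}
If $(\cE,\cI)$ is a description of $\Xc^w$, then $\cI=\{w\omega_i\suchthat i\notin J\}$ for some $J\subseteq\Asc(w)$, and
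\[
|\cE|\ge N-\ell(w)+\delta(W_J).
\]
For each $J\subseteq\Asc(w)$ there is a description that attains this bound.
\end{thm}
\begin{proof}
\textbf{Step 1: the inequalities.} The point $wB\in\Xc^w$ has support $C_w$. So $\cE\cap C_w=\emptyset$, and $\cI=\{w\omega_i\suchthat i\notin J\}$ for some $J\subseteq[r]$. Suppose $j\in J$ is a descent of $w$. Then $ws_jB$ lies in the closure of $\Xc^w$, so it satisfies the equations. It also satisfies the inequalities, because $ws_j\omega_i=w\omega_i$ for $i\ne j$. But $ws_jB\notin\Xc^w$. Hence $J\subseteq\Asc(w)$.

\smallskip
\noindent\textbf{Step 2: the equations.} Put $\cF=w^{-1}\cE$, which is disjoint from $C_{\id}$. For $u\in W_J\setminus\{\id\}$, the point $wuB$ satisfies the inequalities and lies outside $\Xc^w$, so $C_u$ meets $\cF$. Thus $\cF\cap\cV_J$ is isolating for $W_J$.

Next let $\beta$ be one of the $N-N_J-\ell(w)$ roots in $\Phi^+\setminus(\Phi_J\cup\Inv(w))$. The point $\dot we_{-\beta}(1)B$ lies outside $\Xc^w$ by~\eqref{eq:translate}. By Fact~\ref{fact:support} its support is $w(C_{\id}\cup C_{s_\beta})$, so it satisfies the inequalities. It must therefore violate an equation, which means that $\cF$ contains a $\beta$-vertex. By Fact~\ref{fact:beta} these vertices are distinct and lie outside $\cV_J$. We conclude that
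\[
|\cE|\ge q(W_J)+N-N_J-\ell(w)=N-\ell(w)+\delta(W_J).
\]
Proposition~\ref{prop:construct}, with $\cF_J$ of least size, gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:describe}]
By Theorem~\ref{thm:tradeoff}, the least number of conditions is
\[
N-\ell(w)+\des(w)+\min_{J\subseteq\Asc(w)}\big(|\Asc(w)\setminus J|+\delta(W_J)\big).
\]
The quantity being minimized is a sum of nonnegative terms, one for each connected component of $\Asc(w)$, and we minimize each term using Theorem~\ref{thm:isolation}.

A component of type $\ty A$, $\ty B$, $\ty C$ or $\ty G$ contributes $0$ when it is contained in $J$. A component of type $\ty D$, $\ty E$ or $\ty F$ always contributes at least $1$: either $J$ omits one of its nodes, or $J$ contains it and its value of $\delta$ is positive. It contributes exactly $1$ if $J$ omits only the trivalent node, or any single node in type $\ty F_4$, because what remains has only components of types $\ty A$, $\ty B$ and $\ty C$. So the minimum is $\kappa(w)$. It is attained with $\delta(W_J)=0$, and hence with $N-\ell(w)$ equations.
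\end{proof}

\section{Recognition}\label{sec:recognition}

\subsection{Recognition with feedback}\label{sec:feedback}

A \emph{strategy} is a binary decision tree whose internal nodes ask whether some $p_\gamma(x)$ vanishes, and whose leaves name the Schubert cell of each point $x$ that reaches them. Its cost is the greatest number of questions asked for any $x\in G/B$.

\begin{proof}[Proof of Theorem~\ref{main:recognize}]
For the upper bound we follow~\cite[\S5]{FZ00}. Let $x\in\Xc^w$. We show by induction on $|J|$ that if the coset $wW_J$ is known, then $q(W_J)$ further questions determine $w$. This is clear for $J=\emptyset$. Otherwise let $k$ be the distinguished node of a component of $J$. List the known set $wW_J\omega_k$ in order of weakly increasing height, and test its elements in turn. By Fact~\ref{fact:support}\ref{s2}, the first one in $\Supp(x)$ is $w\omega_k$. The last element of the list never needs to be tested. So after at most $|W_J\omega_k|-1$ questions we know the coset $wW_{J\setminus\{k\}}$, and~\eqref{eq:recursion} completes the induction. Taking $J=[r]$ gives a strategy of cost at most $q(W)$.

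For the lower bound we use an adversary argument. Given a strategy, answer its questions as follows. Let $\cF$ be the set of weights so far declared to vanish, and put
\[
A=\{w\in W\suchthat C_w\cap\cF=\emptyset\}.
\]
When asked about $\gamma$, answer ``nonzero'' if $\gamma\in C_w$ for all $w\in A$, and ``zero'' otherwise. The set $A$ can only shrink and never becomes empty. Since $\Supp(wB)=C_w$, at every stage all answers given so far are true for each point $wB$ with $w\in A$. These points lie in distinct cells, so $A$ is a singleton $\{w\}$ when the strategy stops. Then $w^{-1}\cF$ is isolating, and the strategy has asked at least $|\cF|\ge q(W)$ questions about the point $wB$.
\end{proof}

\subsection{Recognition without feedback}\label{sec:nofeedback}

\begin{proof}[Proof of Theorem~\ref{main:static}]
Let $x\in\Xc^w$. By Fact~\ref{fact:support}\ref{s2}, $w\omega_i$ is the element of least height in $\Supp(x)\cap(W\omega_i\setminus\{\omega_i\})$, or is $\omega_i$ if this set is empty. So the stated coordinates determine $w$.

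Conversely, let $\gamma\in W\omega_i\setminus\{\omega_i\}$, and let $w$ be the shortest element with $w\omega_i=\gamma$. Then $w\ne\id$ and $i$ is its only possible descent, so $\alpha_i\in\Inv(w)$. By~\eqref{eq:translate}, the point $x=\dot we_{-\alpha_i}(1)B$ lies in $\Xc^w$. By Fact~\ref{fact:support},
\[
\Supp(x)=C_w\cup C_{ws_i}=\Supp(ws_iB)\cup\{\gamma\}.
\]
The points $x$ and $ws_iB$ lie in different cells, and only $p_\gamma$ tells them apart.
\end{proof}

\appendix

\section{A type $\ty D$ example}\label{app:D}

We describe the point $\Xc^{\id}$ in type $\ty D_4$, where $N=12$ and $q(W)=13$. We write a vertex $\frac12(\pm1,\pm1,\pm1,\pm1)$ as its string of signs, so that $\omega_3=({+}{+}{+}{-})$ and $\omega_4=({+}{+}{+}{+})$.

For $J=\{1,2,3,4\}$ there are no inequalities. Removing the nodes in the order $1,4,2,3$, as in the proof of Theorem~\ref{thm:isolation}, gives the thirteen equations indexed by
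\begin{gather*}
-\epsilon_1,\ \pm\epsilon_2,\ \pm\epsilon_3,\ \pm\epsilon_4;\qquad
({+}{+}{-}{-}),\ ({+}{-}{+}{-}),\ ({+}{-}{-}{+});\\
\epsilon_1+\epsilon_3,\ \epsilon_1+\epsilon_4;\qquad ({+}{+}{-}{+}).
\end{gather*}

For $J=\{1,3,4\}$ there is one inequality, $p_{\epsilon_1+\epsilon_2}\ne0$. Choosing each $\beta$-vertex in Proposition~\ref{prop:construct} to have level $2$ gives the twelve equations indexed by
\begin{align*}
\cF_J&=\{\epsilon_2,\ ({+}{+}{-}{+}),\ ({+}{+}{-}{-})\},\\
\cF'&=\{\epsilon_1\pm\epsilon_3,\ \epsilon_1\pm\epsilon_4,\ \epsilon_2\pm\epsilon_3,\ \epsilon_2\pm\epsilon_4,\ -\epsilon_1-\epsilon_2\}.
\end{align*}
The inequality is needed: the same equations hold at the $T$-fixed point whose support is the chamber $\{\epsilon_1,\ \epsilon_1-\epsilon_2,\ ({+}{-}{+}{+}),\ ({+}{-}{+}{-})\}$. Both descriptions have thirteen conditions, which is the minimum by Theorem~\ref{main:describe}.

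\begin{thebibliography}{9}

\bibitem{AF93}
N.~Alon and Z.~F\"uredi, \emph{Covering the cube by affine hyperplanes}, European J. Combin. \textbf{14} (1993), 79--83.

\bibitem{BGST26}
N.~Bergeron, L.~Gagnon, H.~Spink, and V.~Tewari, \emph{The Coxeter flag variety}, preprint (2026), arXiv:2601.23111.

\bibitem{Bou02}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, Berlin, 2002.

\bibitem{FZ99}
S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem{FZ00}
S.~Fomin and A.~Zelevinsky, \emph{Recognizing Schubert cells}, J. Algebraic Combin. \textbf{12} (2000), 37--57. Numbering follows arXiv:math/9807079.

\bibitem{GS87}
I.~M. Gelfand and V.~V. Serganova, \emph{Combinatorial geometries and torus strata on homogeneous compact manifolds}, Russian Math. Surveys \textbf{42} (1987), no.~2, 133--168.

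\bibitem{HK24}
G.~Heged\"us and Gy.~K\'arolyi, \emph{Covering the permutohedron by affine hyperplanes}, Acta Math. Hungar. (2024).

\bibitem{Hum90}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, Cambridge, 1990.

\bibitem{Spr98}
T.~A. Springer, \emph{Linear algebraic groups}, second edition, Birkh\"auser, Boston, 1998.

\end{thebibliography}

\end{document}
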